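# A short derivation of the continued fraction expansion of Sturmian numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b\ge2$ be an integer and let $\xi$ be a real number whose base-$b$ digits form a Sturmian word over $\{0,b-1\}$. Bugeaud and Laurent determined the continued fraction expansion of $\xi$, for every slope and every intercept. We give a short, self-contained proof of their theorem. It rests on an inclusion between two intervals and on a determinant computed in two ways. Their description of Sturmian words and their formula for the irrationality exponent of $\xi$ follow with little extra work.

## 1. Introduction

Sturmian words are the codings of irrational rotations of the circle; see [2] or Chapter 2 of [14]. Given an irrational number $\theta=[0;a_1,a_2,\ldots]$ and a real number $\rho$, the lower and the upper Sturmian word of slope $\theta$ and intercept $\rho$ have respectively for $n$-th letter
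$$
\lfloor n\theta+\rho\rfloor-\lfloor (n-1)\theta+\rho\rfloor
\qquad\text{and}\qquad
\lceil n\theta+\rho\rceil-\lceil (n-1)\theta+\rho\rceil ,\qquad n\ge1 .
$$
Only the class of $\rho$ modulo $1$ matters. We take $\rho$ in $[0,1)$ for a lower word and in $(0,1]$ for an upper word. Throughout, $\mathbf s=s_1s_2\ldots$ is any one of these words, $b\ge2$ is an integer, and
$$
\xi=(b-1)\sum_{n\ge1}\frac{s_n}{b^n}.
$$

For $\rho=\theta$, the continued fraction of $\xi$ goes back to Böhmer [6], and was found again in [11, 12, 1]. For other intercepts, expansions of the associated power series were studied by Nishioka, Shiokawa and Tamura [15], Borwein and Borwein [7], and Komatsu [13]. The regular continued fraction of $\xi$ was obtained in full generality by Bugeaud and Laurent [8].

The proof in [8] has four stages. It builds finite words $V_k$ converging to $\mathbf s$ from conjugates of standard words. It links them to the Ostrowski digits of $\rho-\theta$ by estimating $\|q\theta\|$ in several ranges, with a separate argument for certain exceptional intercepts. It then classifies the repetitions near the beginning of $\mathbf s$ and the convergents that they produce. Finally, it verifies recurrences between five families of fractions. A later proof by the same authors [9, Section 3], written for Hecke–Mahler series, is the shortest that we know. It dispenses with the third stage, but quotes the first two from [8] and still checks the numerators and denominators of all five families.

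Two observations remove most of the remaining work. First, the convergence of $V_k$ to $\mathbf s$ follows from a single inclusion of intervals. If the intervals are taken half-open, no intercept is exceptional. Second, no recurrence for numerators needs to be checked. The continued fraction, cut after every fifth term, and the periodic words $V_kV_k\ldots$ give two sequences of rationals with the same first term and the same consecutive differences. Standard words, conjugacy and best approximation play no role in this proof.

Several ingredients are borrowed. The theorems, the words $V_k$ and the contraction identities (4.3) and (4.4) are due to Bugeaud and Laurent [8]. As in [9], the value of the continued fraction is identified by a passage to the limit. Lemma 3.2 is a form of Rauzy's induction for rotations, whose link with Ostrowski numeration is well known [3, 5]. Lemma 3.4 adapts the classical near-commutation of consecutive standard words. It amounts to an alternating series for $\xi$, and such series are not new; see [1, 7, 9]. Our contribution is the short route from these ideas to the full theorem.

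## 2. Results

Let $p_k/q_k$ be the convergents of $\theta$, with $q_{-1}=0$, $q_0=1$, $p_0=0$, and put $\theta_k=q_k\theta-p_k$ for $k\ge0$. The *digits* of $\mathbf s$ are integers $b_1,b_2,\ldots$ such that
$$
\rho-\theta=\sum_{k\ge1}b_k\theta_{k-1},\tag{2.1}
$$
$$
0\le b_k\le a_k,\qquad b_1<a_1,\qquad b_{k+1}=a_{k+1}\ \Rightarrow\ b_k=0,\tag{2.2}
$$
$$
b_k<a_k\ \text{ for infinitely many }
\begin{cases}\text{odd }k,&\text{if }\mathbf s\text{ is a lower word},\\ \text{even }k,&\text{if }\mathbf s\text{ is an upper word}.\end{cases}\tag{2.3}
$$
This is the classical Ostrowski expansion [4], whose construction is recalled at the end of Section 5.

The digits used in [8] satisfy these conditions, and we use nothing else about them. In Theorem 2.1 of [8], both alternatives of (2.3) hold. Theorem 4.2 of [8] treats the remaining intercepts $\rho\in\mathbf Z_{\le0}\,\theta+\mathbf Z$. There, the digits of odd index ultimately vanish for the lower word, and those of even index ultimately vanish for the upper word.

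For $k\ge0$, put
$$
t_k=b_1q_0+\cdots+b_kq_{k-1},\qquad r_k=q_k-t_k,
$$
so that $t_0=0$, $r_0=1$ and
$$
r_{k+1}=r_k+q_{k-1}+(a_{k+1}-b_{k+1}-1)q_k.\tag{2.4}
$$
By (2.2),
$$
b_{k+2}=a_{k+2}\quad\Rightarrow\quad b_{k+1}=0,\quad t_{k+1}=t_k,\quad r_{k+2}=r_k.\tag{2.5}
$$
These two formulas show by induction that $r_k\ge1$ for all $k$.

Write $\bar a_1=a_1-1$ and $\bar a_k=a_k$ for $k\ge2$. Define words over $\{0,1\}$ by
$$
V_{-1}=1,\qquad V_0=0,\qquad V_{k+1}=V_k^{\bar a_{k+1}-b_{k+1}}\,V_{k-1}\,V_k^{b_{k+1}},\quad k\ge0.\tag{2.6}
$$
The length of $V_k$ is $q_k$ for $k\ge0$. The same recursion with all digits equal to $0$ defines the standard words $M_k$.

**Theorem 2.1** ([8, Theorems 2.1 and 4.2]). *The words $V_k$ converge to $\mathbf s$. Moreover, if $M_k=T_kR_k$ with $T_k$ of length $t_k$, then $V_k=R_kT_k$.*

Only the first assertion is needed for the continued fraction. For $k\ge0$, let
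$$
c_k=b^{r_k+q_{k-1}}\,\frac{b^{(a_{k+1}-b_{k+1}-1)q_k}-1}{b^{q_k}-1},\qquad d_k=b^{t_k}-1,
$$
$$
e_k=b^{r_k}-1,\qquad f_k=b^{t_k}\,\frac{b^{b_{k+1}q_k}-1}{b^{q_k}-1},
$$
and consider the sequence
$$
c_0,\ d_0,\ 1,\ e_0,\ f_0,\ c_1,\ d_1,\ 1,\ e_1,\ f_1,\ \ldots\tag{2.7}
$$
We have $d_0=0$ and $e_k>0$. All terms are nonnegative integers, except $c_{k+1}$ when $b_{k+2}=a_{k+2}$. In that case, (2.5) gives
$$
c_k\ge0,\qquad f_k=0,\qquad c_{k+1}=-e_k-1,\qquad d_{k+1}=d_k,\qquad f_{k+1}>0.\tag{2.8}
$$

The main theorem is the following.

**Theorem 2.2** ([8, Theorem 2.3]). *Transform the sequence (2.7) in two steps.*

*(i) Whenever $c_{k+1}<0$, contract the string $c_k,d_k,1,e_k,f_k,c_{k+1},d_{k+1},1,e_{k+1}$ to the single term $c_k+1+e_{k+1}$.*

*(ii) Then contract strings $x,0,y$ to $x+y$, as long as there are any.*

*The outcome is an infinite sequence $A_1,A_2,\ldots$ of positive integers, and*
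$$
\xi=[0;A_1,A_2,A_3,\ldots].
$$
*In particular, if $1\le b_k\le a_k-2$ for all $k$, then $\xi=[0;c_0+1,e_0,f_0,c_1,d_1,1,e_1,f_1,c_2,\ldots]$.*

The irrationality exponent $\mu(\xi)$ is the supremum of the $\mu$ for which $|\xi-p/q|<q^{-\mu}$ holds for infinitely many rationals $p/q$. To express it, put
$$
\nu_k(1)=2+\frac{t_k}{r_{k+1}},\qquad \nu_k(2)=2+\frac{r_k}{r_{k+1}+t_k},
$$
$$
\nu_k(3)=1+\frac{q_{k+1}}{r_{k+1}+q_k},\qquad \nu_k(4)=1+\frac{r_{k+2}}{q_{k+1}}.
$$
Let $\nu(j)=\limsup_k\nu_k(j)$, with the following restrictions on $k$. For $j=1$ we require $b_{k+1}<a_{k+1}$ and $b_{k+2}<a_{k+2}$, and we disregard $\nu(1)$ if only finitely many $k$ qualify. For $j=2$ we require $b_{k+2}<a_{k+2}$.

**Theorem 2.3** ([8, Theorem 2.4]). *We have $\mu(\xi)=\max\{\nu(1),\nu(2),\nu(3),\nu(4)\}$.*

Section 3 establishes the two properties of the words $V_k$ that we need, and Section 4 completes the proof of Theorem 2.2. The second assertion of Theorem 2.1 and Theorem 2.3 are proved in Section 5.

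## 3. Linking the words $V_k$ and the rotation

We adopt the convention $\theta_{-1}=\theta-1$. Then $\theta_k$ has the sign of $(-1)^k$ for every $k\ge-1$, tends to $0$, and satisfies
$$
\theta_{k+1}=\bar a_{k+1}\theta_k+\theta_{k-1},\qquad k\ge0.\tag{3.1}
$$
For $k\ge0$, let $I_k$ be the half-open interval with endpoints $-\theta_k$ and $-\theta_{k-1}$. It is closed on the left if $\mathbf s$ is a lower word, and on the right if $\mathbf s$ is an upper word. Put $\sigma_k=\sum_{j\ge k}b_{j+1}\theta_j$.

**Lemma 3.1.** *For every $k\ge0$:*

*(a) if $x\in I_k$, then exactly one of $x+\theta_k$ and $x+\theta_{k-1}$ lies in $I_k$;*

*(b) $I_{k+1}+j\theta_k\subset I_k$ for $0\le j\le\bar a_{k+1}$;*

*(c) $\sigma_k\in I_k$.*

*Proof.* The two points in (a) lie on opposite sides of $x$, and their distance is the length of the half-open interval $I_k$. This gives (a).

By (3.1), the endpoints of $I_{k+1}+j\theta_k$ are $-\theta_k+j\theta_k$ and $-\theta_{k-1}-(\bar a_{k+1}-j)\theta_k$. They are the corresponding endpoints of $I_k$ moved inwards, which gives (b).

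Let $S^+$ and $S^-$ be the sums of $\bar a_{j+1}\theta_j=\theta_{j+1}-\theta_{j-1}$ over the even and the odd $j\ge k$, respectively. These sums telescope to the right and left endpoints of $I_k$. Termwise comparison gives $S^-\le\sigma_k\le S^+$. By (2.3), the right inequality is strict for a lower word and the left one is strict for an upper word. This gives (c). ∎

Set $J_k=I_k+\rho-\sigma_k$. By (c), each $J_k$ contains $\rho$. Since $\sigma_k-\sigma_{k+1}=b_{k+1}\theta_k$, the inclusion (b) becomes
$$
J_{k+1}+j\theta_k\subset J_k\qquad\text{for }-b_{k+1}\le j\le\bar a_{k+1}-b_{k+1}.\tag{3.2}
$$
The interval $J_0$ is $[0,1)$ or $(0,1]$. The rotation by $\theta$ sends $x\in J_0$ to whichever of $x+\theta$ and $x+\theta-1$ lies in $J_0$. Label this step $0$ in the first case and $1$ in the second. By definition, $\mathbf s$ is the sequence of labels along the orbit of $\rho$. We write $x\xrightarrow{W}y$ when the orbit of $x$ begins with steps spelling the word $W$ and is then at $y$.

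**Lemma 3.2.** *Let $k\ge0$ and $i\in\{k-1,k\}$. If $x$ and $y=x+\theta_i$ both lie in $J_k$, then $x\xrightarrow{V_i}y$.*

*Proof.* For $k=0$ this is the definition of the labels. Assume the statement for $k$. Since $J_{k+1}\subset J_k$, we need only consider $x$ and $y=x+\theta_{k+1}$ in $J_{k+1}$. By (3.2), all the points
$$
x,\ \ x+\theta_k,\ \ \ldots,\ \ x+(\bar a_{k+1}-b_{k+1})\theta_k;\qquad y-b_{k+1}\theta_k,\ \ \ldots,\ \ y-\theta_k,\ \ y
$$
lie in $J_k$. Consecutive points differ by $\theta_k$, except at the semicolon, where the difference is $\theta_{k-1}$ by (3.1). By the induction hypothesis, the orbit runs through these points and spells $V_k^{\bar a_{k+1}-b_{k+1}}V_{k-1}V_k^{b_{k+1}}=V_{k+1}$. ∎

**Corollary 3.3.** *For $k\ge2$, the words $V_k$ and $\mathbf s$ have the same first $q_{k-1}$ letters. In particular, $V_k$ converges to $\mathbf s$.*

*Proof.* The interval $J_{k+1}$ contains $\rho$. By Lemma 3.1(a), it also contains $\rho+\theta_k$ or $\rho+\theta_{k+1}$. Hence $V_k$ or $V_{k+1}$ is a prefix of $\mathbf s$. If $b_{k+1}<a_{k+1}$, then $V_{k+1}$ begins with $V_k$. Otherwise $b_k=0$, and both words begin with $V_{k-1}$. ∎

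For a word $W=w_1\ldots w_n$ over $\{0,1\}$, put $[W]=w_1b^{n-1}+\cdots+w_n$. Let
$$
u_k=\frac{b^{q_k}-1}{b-1},\qquad k\ge0.
$$
The number $[V_k]/(b^{q_k}-1)$ has base-$b$ expansion $0.V_kV_k\ldots$, so Corollary 3.3 gives
$$
\xi=\lim_{k\to\infty}\frac{[V_k]}{u_k}.\tag{3.3}
$$

**Lemma 3.4.** *For $k\ge0$, we have $u_k[V_{k+1}]-u_{k+1}[V_k]=(-1)^kb^{t_{k+1}}$.*

*Proof.* Put $D_k=[V_kV_{k-1}]-[V_{k-1}V_k]$, so that $D_0=1-b$. With $m=\bar a_{k+1}-b_{k+1}$, we have
$$
V_{k+1}V_k=V_k^m\,(V_{k-1}V_k)\,V_k^{b_{k+1}},\qquad V_kV_{k+1}=V_k^m\,(V_kV_{k-1})\,V_k^{b_{k+1}}.
$$
Thus $D_{k+1}=-b^{b_{k+1}q_k}D_k$, and by induction $D_{k+1}=(-1)^k(b-1)b^{t_{k+1}}$. On the other hand, expanding the two concatenations gives $D_{k+1}=(b^{q_k}-1)[V_{k+1}]-(b^{q_{k+1}}-1)[V_k]$. ∎

## 4. The continued fraction expansion

Put
$$
E(x)=\begin{pmatrix}x&1\\1&0\end{pmatrix},\qquad B_k=E(c_k)E(d_k)E(1)E(e_k)E(f_k),\qquad N_k=B_0\cdots B_{k-1},
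$$
where $N_0$ is the identity matrix.

**Lemma 4.1.** *For $k\ge0$, the first column of $N_k$ has entries $u_k$ and $[V_k]$.*

*Proof.* Abbreviate $\lambda=b^{r_k}$, $\tau=b^{t_k}$, $\lambda'=b^{r_{k+1}}$, $\tau'=b^{t_{k+1}}$. Then $\lambda\tau=b^{q_k}$, and the definitions together with (2.4) give
$$
c_k(\lambda\tau-1)=\lambda'-\lambda b^{q_{k-1}},\qquad f_k(\lambda\tau-1)=\tau'-\tau,\tag{4.1}
$$
$$
K:=E(d_k)E(1)E(e_k)=\begin{pmatrix}\lambda\tau-1&\tau\\ \lambda&1\end{pmatrix}.
$$
We claim that the first row of $(b-1)N_k$ is $\bigl(b^{q_k}-1,\ b^{r_k}(b^{q_{k-1}}-1)\bigr)$. This holds for $k=0$. It passes from $k$ to $k+1$ by three multiplications on the right:
$$
\begin{aligned}
\bigl(\lambda\tau-1,\ \lambda(b^{q_{k-1}}-1)\bigr)\,E(c_k)&=\bigl(\lambda'-\lambda,\ \lambda\tau-1\bigr),\\
\bigl(\lambda'-\lambda,\ \lambda\tau-1\bigr)\,K&=\bigl(\lambda'(\lambda\tau-1),\ \lambda'\tau-1\bigr),\\
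\bigl(\lambda'(\lambda\tau-1),\ \lambda'\tau-1\bigr)\,E(f_k)&=\bigl(\lambda'\tau'-1,\ \lambda'(\lambda\tau-1)\bigr).
\end{aligned}\tag{4.2}
$$
So the upper left entry of $N_k$ is $u_k$. Call its lower left entry $v_k$.

Since $N_{k+1}=N_kB_k$, the determinant formed by the first columns of $N_k$ and $N_{k+1}$ equals $\det N_k=(-1)^k$ times the lower left entry of $B_k$. That entry is $(\lambda\tau-1)f_k+\tau=\tau'$, by (4.1). Hence
$$
u_kv_{k+1}-u_{k+1}v_k=(-1)^kb^{t_{k+1}}.
$$
By Lemma 3.4, the integers $[V_k]$ satisfy the same first-order recurrence. As $v_0=0=[V_0]$, we get $v_k=[V_k]$ for all $k$. ∎

For example, take $b=2$, $a_1=a_2=3$ and $b_1=b_2=1$. The first ten terms of (2.7) give $[0;2,0,1,1,1,8,1,1,3,2]=290/1023$, and $V_2=0100100010$ is the number $290$ written in base $2$.

*Proof of Theorem 2.2.* We first check that the two rules preserve the product of the matrices $E$. For rule (ii), this is the identity
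$$
E(x)E(0)E(y)=E(x+y),\tag{4.3}
$$
valid for all integers $x,y$. Direct multiplication also gives, for any $d$,
$$
E(d)E(1)E(-1)E(d)E(1)=\begin{pmatrix}0&1\\1&1\end{pmatrix}=E(0)E(1)E(0).\tag{4.4}
$$
By (2.8), the string in rule (i) is
$$
c_k,\ d_k,\ 1,\ e_k,\ 0,\ -e_k-1,\ d_k,\ 1,\ e_{k+1}.
$$
Identity (4.3) contracts its three middle terms to $-1$. Then (4.4) turns it into $c_k,0,1,0,e_{k+1}$, which (4.3) contracts to $c_k+1+e_{k+1}$. Two such strings never overlap, because $c_{k+1}<0$ implies $c_k\ge0$.

After rule (i), the sequence consists of nonnegative integers, arranged in groups of the form
$$
c_k,\ d_k,\ 1\ \big|\ e_k,\ f_k\qquad\text{or}\qquad c_k+1+e_{k+1}\ \big|\ f_{k+1}.
$$
In each group we have put a bar between two positive terms. The bars cut the sequence into pieces of at most five terms. The first piece is $c_0,0,1$ or $c_0+1+e_1$, and every other piece begins and ends with a positive term. Rule (ii) keeps the neighbours of the bars positive, so it never acts across a bar. It therefore reduces each piece to a nonempty string of positive integers. This yields the infinite sequence $(A_n)_{n\ge1}$.

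Let $\zeta=[0;A_1,A_2,\ldots]$, with convergents $P_n/Q_n$. For each of the infinitely many $k$ such that a group ends with $f_{k-1}$, we have
$$
N_k=E(A_1)\cdots E(A_n)\,L=\begin{pmatrix}Q_n&Q_{n-1}\\P_n&P_{n-1}\end{pmatrix}L.
$$
Here $A_n$ is the last term before the bar of that group, so $n$ tends to infinity with $k$. The matrix $L$ is $E(e_{k-1})E(f_{k-1})$ or $E(f_{k-1})$, and has nonnegative entries. By Lemma 4.1, the fraction $[V_k]/u_k$ thus lies in the closed interval with endpoints $P_{n-1}/Q_{n-1}$ and $P_n/Q_n$. Letting $k$ tend to infinity and using (3.3), we obtain $\xi=\zeta$.

Finally, if $1\le b_k\le a_k-2$ for all $k$, then $d_0=0$ is the only term of (2.7) which is not positive. This gives the last assertion. ∎

## 5. Remaining proofs

*End of the proof of Theorem 2.1.* Convergence is Corollary 3.3. For the second assertion we use the conjugating word of [8, Lemma 3.3]; compare also [10, Theorem 7.3]. Let $U_0$ be the empty word and $U_{k+1}=M_k^{b_{k+1}}U_k$, so that $U_k$ has length $t_k$. We claim that $U_kV_i=M_iU_k$ for $i=k-1,k$. This is trivial for $k=0$. If it holds for $k$, then $U_{k+1}V_k=M_kU_{k+1}$ and, by (2.6),
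$$
U_{k+1}V_{k+1}=M_k^{\bar a_{k+1}}M_{k-1}M_k^{b_{k+1}}U_k=M_{k+1}U_{k+1}.
$$
This proves the claim. As $t_k<q_k$, the equality $U_kV_k=M_kU_k$ shows that $U_k=T_k$. Cancelling this prefix gives $V_k=R_kT_k$. ∎

*Proof of Theorem 2.3.* We start from the classical formula
$$
\mu(\xi)=2+\limsup_{n\to\infty}\frac{\log A_{n+1}}{\log Q_n}.
$$
For a term $x$ at a given place in (2.7), or in a contraction of (2.7), let $H(x)$ be the upper left entry of the product of the matrices $E$ over the terms preceding $x$. It is also the upper right entry of the product which includes $x$.

The rules preserve products, so a contracted term inherits the value of $H$ from the first term of its string, and the other terms keep theirs. In rule (ii) we have $H(x)=H(y)$, because $E(0)$ exchanges columns. In rule (i) we have $H(c_k)=H(e_{k+1})$, by (4.2) and (2.5).

Say that rule (i) *erases* $d_k$, $e_k$ and $d_{k+1}$. Call a term $c_k$, $d_k$, $e_k$ or $f_k$ *active* if it is positive and not erased. Then $A_{n+1}$ is the sum of a bounded number of $1$'s and of active terms $x$ with $H(x)=Q_n$. There are infinitely many active terms, and each occurs in one such sum. Consequently,
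$$
\mu(\xi)=\limsup_{x\ \text{active}}\Bigl(2+\frac{\log x}{\log H(x)}\Bigr).\tag{5.1}
$$
The values of $H$ can be read from (4.2). For an active term with $k\ge1$, we have $\log_bx=\ell+O(1)$ and $\log_bH(x)=h+O(1)$, as in the following table. In the second line we use $r_{k+1}>r_k$, which follows from (2.4) since $c_k\ge0$.

| $x$ | $(b-1)H(x)$ | $\ell$ | $h$ | $2+\ell/h$ |
|---|---|---|---|---|
| $c_k$ | $b^{q_k}-1$ | $r_{k+1}-q_k$ | $q_k$ | $\nu_{k-1}(4)$ |
| $d_k$ | $b^{r_{k+1}}-b^{r_k}$ | $t_k$ | $r_{k+1}$ | $\nu_k(1)$ |
| $e_k$ | $b^{r_{k+1}+t_k}-1$ | $r_k$ | $r_{k+1}+t_k$ | $\nu_k(2)$ |
| $f_k$ | $b^{r_{k+1}}(b^{q_k}-1)$ | $t_{k+1}-q_k$ | $r_{k+1}+q_k$ | $\nu_k(3)$ |

As $H(x)=Q_n$ tends to infinity, (5.1) is the upper limit of the last column over the active terms. The restrictions in the definitions of $\nu(1)$ and $\nu(2)$ say precisely that $d_k$ and $e_k$, respectively, are not erased.

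It remains to see that including the terms which are not positive does not raise this upper limit, which is at least $2$.

- If $d_k=0$, then $\nu_k(1)=2$.
- If $f_k=0$, then $t_{k+1}=t_k<q_k$, so $\nu_k(3)<2$.
- If $c_k<0$, then $r_{k+1}=r_{k-1}\le q_k$, so $\nu_{k-1}(4)\le2$.
- If $c_k=0$, then $\nu_{k-1}(4)=2+(q_{k-1}-t_k)/q_k$ by (2.4). This is at most $2$ when $b_k\ge1$. When $b_k=0$ it equals $\nu_{k-1}(2)$, the contribution of the active term $e_{k-1}$.

The theorem follows. ∎

*Construction of the digits.* For completeness, we check that (2.1)–(2.3) can always be satisfied. Parts (a) and (b) of Lemma 3.1 do not involve the digits. The translates in (b) cover $I_k$, since consecutive ones overlap and the extreme ones reach the endpoints of $I_k$.

Start from $x_0=\rho-\theta\in I_0$. Given $x_k\in I_k$, let $b_{k+1}$ be the least integer $j\ge0$ such that $x_k-j\theta_k\in I_{k+1}$, and put $x_{k+1}=x_k-b_{k+1}\theta_k$. Then $b_{k+1}\le\bar a_{k+1}$, and (2.1) holds because $x_k$ tends to $0$.

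Suppose that $b_{k+2}=a_{k+2}$. By minimality, $x_{k+2}+\theta_{k+1}\notin I_{k+2}$. Hence (a) gives
$$
x_{k+1}+\theta_k=x_{k+2}+\theta_{k+2}\in I_{k+2}\subset I_{k+1},
$$
and minimality forces $b_{k+1}=0$. This proves (2.2). If (2.3) failed, the digits of one parity would ultimately be maximal and the others zero. For large $k$, the point $x_k=\sigma_k$ would then be the endpoint missing from $I_k$, which is impossible.
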